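\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scl}{\sigma^{(N)}_{\mathrm{cluster}}}

\title{A short proof of Stark localization for interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Roeck, Hannani, Lerose and Vandenbosch showed that $N$ particles on $\Z$, with a linear external potential and a decaying pair interaction of any strength, have pure point spectrum, and that eigenvectors with energy outside the cluster spectrum decay superexponentially. We give short, elementary proofs of both results under the same hypotheses. The first rests on one commutator identity. The second is deduced from the countability of the spectrum by means of an explicit sequence of polynomials.
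\end{abstract}

\section{Introduction}

A quantum particle on a lattice can be localized by a random potential \cite{Anderson}. In one dimension it is also localized by a constant electric field \cite{Wannier}, an effect known as Stark localization. In both settings one would like to know whether localization survives when several particles interact. For a fixed number of particles at strong disorder, the answer is positive \cite{AW,CS}.

Localization of interacting particles in a constant field was put forward in \cite{Schulz,vN}, and signatures of it were seen in experiment \cite{Morong}. The \emph{few-body} spectral problem, with $N$ particles on the infinite lattice, was solved by De Roeck, Hannani, Lerose and Vandenbosch \cite{DHLV}. They proved that the spectrum is pure point, and that the eigenvectors decay superexponentially unless their energy can be shared among separated clusters. More recently, Shang, Kim and Kuwahara \cite{SKK} obtained confinement bounds on the half-line, where the field energy controls the position of every particle. On the full line it controls only the center of mass, and this is the difficulty of the problem.

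The argument of \cite{DHLV} is, as far as we know, the only existing one. It works in the basis of Stark eigenstates and uses estimates on Bessel functions, Hunziker's diagrammatic expansion of the resolvent \cite{Hunziker}, and the analytic Fredholm theorem. The decay of eigenvectors takes a second induction on $N$, for non-self-adjoint conjugates of the Hamiltonian, and an analytic continuation in the decay rate. The purpose of this paper is to replace these steps by two observations, both made in the position basis.
\begin{enumerate}
\item In an energy window away from the cluster spectrum, the distance between any two complementary groups of particles is bounded in norm. This follows from the identity \eqref{eq: identity}, and it forces the spectral projection of the window to have finite rank.
\item Once the spectrum is known to be countable, superexponential decay at discrete eigenvalues is automatic. The $N$-body structure plays no further role.
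\end{enumerate}
Apart from the spectral theorem, only elementary facts about operators are needed.

Two ideas are taken from \cite{DHLV}: to prove countability of the spectrum by induction on $N$, and to use periodicity to see that the cluster spectrum is closed. The first observation above gives one half of an HVZ (Hunziker--van Winter--Zhislin) theorem. Geometric proofs of such theorems go back to Enss \cite{Enss} and Simon \cite{Simon}, among others, and versions for bounded lattice Hamiltonians are in \cite{RR,FS,KM}. Our argument is geometric too, but it needs no partition of unity and no Weyl sequences. It combines the norm estimate behind the $\sin\Theta$ theorem of Davis and Kahan \cite{DK} with a truncated weight in the manner of Agmon \cite{Agmon}. The second observation uses a weighted resolvent bound of Combes--Thomas type \cite{CT}, the method of proving decay by polynomial approximation \cite{DMS,BBR}, and the classical fact that countable compact sets have capacity zero (see \cite{Ransford}, and \cite{Halmos} for its role in operator theory). What we need from these sources is proved below.

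\section{Result}

For $x=(x_1,\dots,x_N)\in\Z^N$ we write $|x|=|x_1|+\dots+|x_N|$. The $N$-particle Hamiltonian acts on $\ell^2(\Z^N)$ as
$$
H^{(N)}=T-2hS+V,
$$
with the following ingredients.
\begin{enumerate}
\item The hopping is $(T\psi)(x)=-g\sum_{|y|=1}\psi(x+y)$, where $g\in\R$.
\item $S$ is multiplication by $S(x)=x_1+\dots+x_N$, and $h$ is real and nonzero.
\item $V$ is multiplication by $\sum_{i<j}v(x_i-x_j)$, where $v:\Z\to\R$ satisfies $v(n)\to0$ as $|n|\to\infty$.
\end{enumerate}
No symmetry, smallness or rate of decay is asked of $v$. Since $T+V$ is bounded and symmetric, $H^{(N)}$ is self-adjoint on $\Dom(S)$, and the finitely supported functions form a core. It is the operator studied in \cite{DHLV}, and the next two statements are Theorems 2.1 and 2.3 there.

\begin{theorem}[Spectral localization]\label{thm: pp}
For every $N\geq1$ the spectrum of $H^{(N)}$ is countable. In particular it is pure point: $\ell^2(\Z^N)$ has an orthonormal basis of eigenvectors of $H^{(N)}$.
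\end{theorem}

The energies available to two independent groups of particles form the \emph{cluster spectrum}
$$
\scl=\bigcup_{p=1}^{N-1}\Big(\sigma(H^{(p)})+\sigma(H^{(N-p)})\Big).
$$
Here $+$ is the Minkowski sum, and the set is empty for $N=1$.

\begin{theorem}[Superexponential localization]\label{thm: decay}
Every eigenvalue $\lambda\notin\scl$ of $H^{(N)}$ has finite multiplicity. For each $\theta\geq0$ there is a constant $C(N,\lambda,\theta)$ such that all normalized eigenvectors $\psi$ with this eigenvalue satisfy
$$
|\psi(x)|\leq C(N,\lambda,\theta)\,e^{-\theta|x|},\qquad x\in\Z^N.
$$
\end{theorem}

\noindent\textbf{Remark 1.} In \cite{DHLV} the cluster spectrum is a union over all decompositions into two or more clusters (see Lemma 4.1 there). That set contains ours, so Theorem \ref{thm: decay} covers every eigenvalue treated there.

\medskip
\noindent\textbf{Remark 2.} The paper \cite{DHLV} also has a supplementary bound, valid for all eigenvectors, on the decay in the direction of the center of mass. We recover it in Remark \ref{rem: com}.

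\medskip
\noindent\textbf{Remark 3.} We do not address dynamical localization, or decay in all directions for eigenvalues inside $\scl$. These questions were also left open in \cite{DHLV}.

\subsection{Fermions and bosons}

If $v$ is even, the symmetric and the antisymmetric subspace both reduce $H^{(N)}$. The spectrum of either restriction lies in $\sigma(H^{(N)})$, and its eigenvectors are eigenvectors of $H^{(N)}$. Both theorems therefore hold for bosons and for fermions.

One may even define $\scl$ with the restricted operators, which can only make it smaller. The proofs below are then read inside the chosen subspace. The one point to note is that the weight $w$ in Lemma \ref{lem: finite rank} preserves (anti)symmetry within each of the two groups of particles, so that \eqref{eq: gap} is applied only to vectors with that symmetry.

\section{Notation and preliminaries}

By a \emph{cluster} we mean a nonempty proper subset $A$ of $\{1,\dots,N\}$. Its distance to the other particles, and its interaction with them, are
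$$
d_A(x)=\min_{i\in A,\ j\notin A}|x_i-x_j|,
\qquad
I_A(x)=\sum_{\substack{i<j\\ |\{i,j\}\cap A|=1}}v(x_i-x_j).
$$

\subsection{Conventions}

\begin{enumerate}
\item We write $H=H^{(N)}$ and $\kappa=2N|g|$. Constants may depend on $N,g,h,v$.
\item Functions on $\Z^N$ are identified with multiplication operators.
\item $\|\cdot\|$ is the norm of $\ell^2(\Z^N)$ or the associated operator norm. For $\theta\geq0$ we put $\|\psi\|_\theta=\|e^{\theta|x|}\psi\|$, and use the same symbol for the operator norm on $\{\psi:\|\psi\|_\theta<\infty\}$.
\end{enumerate}

\subsection{Basic properties of the model}

\begin{lemma}\label{lem: basic}
The following statements hold.
\begin{enumerate}
\item $\|T\|_\theta\leq\kappa e^{\theta}$ for all $\theta\geq0$.
\item If $w$ is bounded and $|w(x+y)-w(x)|\leq1$ whenever $|y|=1$, then $\|[T,w]\|\leq\kappa$.
\item $|x|\leq|S(x)|+N\sum_A d_A(x)$, where the sum runs over all clusters.
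\item The set $\scl$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
1) and 2) The operator $T$ is $-g$ times a sum of $2N$ unit shifts. Each shift has weighted norm at most $e^\theta$, and its commutator with $w$ has norm at most $1$.

3) List the particles from left to right, breaking ties arbitrarily. The $k$-th gap equals $d_A(x)$, where $A$ consists of the first $k$ particles. Hence $\max_i x_i-\min_i x_i\leq\sum_A d_A(x)$. The mean $S(x)/N$ lies between the minimum and the maximum, so $|x_i|\leq|S(x)|/N+\sum_A d_A(x)$. Now sum over $i$.

4) Translating all $p$ particles by one site conjugates $H^{(p)}$ into $H^{(p)}\pm2hp$. Thus $\sigma(H^{(p)})$ and $\sigma(H^{(N-p)})$ have the common period $L=2|h|p(N-p)$, and their sum equals
$$
\big(\sigma(H^{(p)})\cap[0,L]\big)+\sigma(H^{(N-p)}).
$$
The sum of a compact set and a closed set is closed.
\end{proof}

\section{\texorpdfstring{$H^{(N)}$}{H(N)} has countable spectrum}

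By Lemma \ref{lem: basic}(3), a configuration can go to infinity only if $S$ or one of the $d_A$ becomes large. The field prevents the first possibility, and the distance of the energy from $\scl$ prevents the second. The next lemma makes this precise.

\begin{lemma}\label{lem: finite rank}
Assume that $H^{(p)}$ has pure point spectrum for all $1\leq p<N$. Let $\lambda\in\R$ and $\delta>0$ satisfy $\dist(\lambda,\scl)\geq3\delta$. Then the spectral projection $P$ of $H$ for the interval $[\lambda-\delta,\lambda+\delta]$ has finite rank.
\end{lemma}

\begin{proof}
The range of $P$ lies in $\Dom(S)$, and $2hSP=(T+V)P-HP$ is bounded. We claim that $d_AP$ is bounded as well, for every cluster $A$.

In $H-I_A$ the particles in $A$ do not interact with the others. Products of eigenvectors of $H^{(|A|)}$ and $H^{(N-|A|)}$, in the variables $(x_i)_{i\in A}$ and $(x_j)_{j\notin A}$, lie in $\Dom(S)$ and provide an orthonormal eigenbasis of $H-I_A$. The eigenvalues belong to $\scl$, and therefore
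\begin{equation}\label{eq: gap}
\|(H-I_A-\lambda)\phi\|\geq3\delta\|\phi\|,\qquad\phi\in\Dom(S).
\end{equation}
Since $v$ vanishes at infinity, there is an $R>0$ such that $|I_A|\leq\delta$ wherever $d_A>R$. For $M>0$ let $w=\min(d_A,M)$. This function preserves $\Dom(S)$, satisfies the hypothesis of Lemma \ref{lem: basic}(2), and obeys the pointwise bound $|I_A|w\leq\delta w+R\|I_A\|$. As $w$ commutes with $S$ and $V$, and $P$ commutes with $H$, we have
\begin{equation}\label{eq: identity}
(H-I_A-\lambda)\,wP=wP\,(H-\lambda)P+[T,w]P-I_AwP.
\end{equation}
Take norms, using \eqref{eq: gap} on the left and $\|(H-\lambda)P\|\leq\delta$ on the right:
$$
3\delta\|wP\|\leq\delta\|wP\|+\kappa+\big(\delta\|wP\|+R\|I_A\|\big).
$$
Since $\|wP\|$ is finite, this gives $\|wP\|\leq(\kappa+R\|I_A\|)/\delta$, uniformly in $M$. The claim follows by monotone convergence as $M\to\infty$.

Lemma \ref{lem: basic}(3) now shows that $(1+|x|)P$ is bounded. Multiplication by $(1+|x|)^{-1}$ is compact on $\ell^2(\Z^N)$, so $P=(1+|x|)^{-1}(1+|x|)P$ is compact. A compact projection has finite rank.
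\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pp}]
Suppose that the theorem holds for all particle numbers below $N$, which for $N=1$ is no assumption. Then $\scl$ is countable, and it is closed by Lemma \ref{lem: basic}(4). So Lemma \ref{lem: finite rank} applies to every real $\lambda\notin\scl$, with some $\delta>0$, and the interval $(\lambda-\delta,\lambda+\delta)$ contains only finitely many points of $\sigma(H)$. Countably many of these intervals cover $\R\setminus\scl$. Hence $\sigma(H)$ is countable. By countable additivity of the spectral measure, the spectral projections of the individual points of $\sigma(H)$ sum strongly to the identity, so the eigenvectors are complete.
\end{proof}

\section{Decay in all directions}

To prove Theorem \ref{thm: decay} we approximate an eigenprojection by polynomials in a single resolvent. If that resolvent is taken far enough from the real axis, it preserves exponential decay at any prescribed rate. Because the spectrum is countable, the approximation converges faster than any geometric sequence. We begin with the polynomials.

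\begin{lemma}\label{lem: polynomials}
Let $K\subset\C$ be a nonempty countable compact set of diameter at most $1$, and let $0<\varepsilon<1$. There are a constant $C$ and monic polynomials $q_n$, $n\geq0$, of degree at most $n$ and with all zeros in $K$, such that $\max_K|q_n|\leq C\varepsilon^n$.
\end{lemma}

\begin{proof}
Write $K=\{z_1,z_2,\dots\}$, with repetitions allowed, and set
$$
q_n(z)=\prod_{j\geq1}(z-z_j)^{\lfloor 2^{-j}n\rfloor}.
$$
The degree is at most $\sum_j2^{-j}n=n$. The open discs $|z-z_j|<\varepsilon^{2^j}$ cover $K$, so by compactness those with $j\leq m$ cover it, for some $m$. Let $z\in K$ lie in the $j$-th disc, with $j\leq m$. Bounding all the other factors by $1$, we obtain
$$
|q_n(z)|\leq\varepsilon^{2^j\lfloor2^{-j}n\rfloor}\leq\varepsilon^{n-2^m}.
$$
This is the claim, with $C=\varepsilon^{-2^m}$.
\end{proof}

\begin{lemma}\label{lem: projection}
Let $\lambda$ be an isolated point of $\sigma(H)$, with spectral projection $P_\lambda$. If $\phi$ has finite support and $\theta\geq0$, then $\sup_x e^{\theta|x|}|(P_\lambda\phi)(x)|<\infty$.
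\end{lemma}

\begin{proof}
Put $Y=2+\kappa e^{2\theta}$ and $G=(iY-H)^{-1}$. The operator $D=(iY+2hS-V)^{-1}$ is multiplication by a function of modulus at most $1/Y$. By Lemma \ref{lem: basic}(1), the Neumann series $G=\sum_{k\geq0}(DT)^kD$ converges both in $\|\cdot\|$ and in $\|\cdot\|_{2\theta}$, and
\begin{equation}\label{eq: resolvent}
\|G\|_{2\theta}\leq\frac1{Y-\kappa e^{2\theta}}=\frac12.
\end{equation}
On $\ell^2(\Z^N)$ the operator $G$ is normal, with spectrum $\{0\}\cup\{(iY-E)^{-1}:E\in\sigma(H)\}$. This compact set lies in the disc $|z|\leq1/2$ and is countable by Theorem \ref{thm: pp}. The point $\mu=(iY-\lambda)^{-1}$ is isolated in it and has spectral projection $P_\lambda$. Let
$$
K=\sigma(G)\setminus\{\mu\},\qquad r=\dist(\mu,K)\in(0,\tfrac12],
$$
and take $q_n$ from Lemma \ref{lem: polynomials} with $\varepsilon=r^2$. Then
$$
|q_n(\mu)|\geq r^n,\qquad
\|q_n(G)\|_{2\theta}\leq1,\qquad
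\|q_n(G)-q_n(\mu)P_\lambda\|\leq Cr^{2n}.
$$
Indeed, each of the at most $n$ zeros $z$ of $q_n$ satisfies $|\mu-z|\geq r$ and, by \eqref{eq: resolvent}, $\|G-z\|_{2\theta}\leq1$. The third bound is the spectral theorem.

We may scale $\phi$ so that $\|\phi\|\leq\|\phi\|_{2\theta}\leq1$. The three bounds give, for all $x$ and $n\geq0$,
$$
r^n|(P_\lambda\phi)(x)|\leq|(q_n(G)\phi)(x)|+Cr^{2n}\leq e^{-2\theta|x|}+Cr^{2n}.
$$
Given $x$, choose $n\geq0$ with $r^{n+1}<e^{-\theta|x|}\leq r^n$. Division by $r^n$ yields $|(P_\lambda\phi)(x)|\leq(1+C/r)\,e^{-\theta|x|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: decay}]
By Theorem \ref{thm: pp} and Lemma \ref{lem: basic}(4), Lemma \ref{lem: finite rank} applies at $\lambda$. Hence $\lambda$ is isolated in $\sigma(H)$ and $P_\lambda$ has finite rank. The vectors $P_\lambda\phi$, with $\phi$ finitely supported, form a dense subspace of the finite-dimensional eigenspace, so they fill it. Lemma \ref{lem: projection} therefore applies to each vector of an orthonormal basis $u_1,\dots,u_m$ of the eigenspace. Every normalized eigenvector $\psi$ with eigenvalue $\lambda$ then satisfies $|\psi(x)|\leq\sum_{k=1}^m|u_k(x)|\leq C(N,\lambda,\theta)\,e^{-\theta|x|}$.
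\end{proof}

We close with the center-of-mass bound, which is independent of everything above.

\begin{remark}\label{rem: com}
Let $H\psi=\lambda\psi$ with $\|\psi\|=1$, where $\lambda$ may now lie in $\scl$. Put $a=S+\lambda/(2h)$ and $b=\|T+V\|/(2|h|)$, and let $Q_k$ be the indicator function of $\{|a|\geq k\}$. The eigenvalue equation reads $2ha\psi=(T+V)\psi$. One hop changes $a$ by $\pm1$, so $Q_k(T+V)=Q_k(T+V)Q_{k-1}$. It follows that $k\|Q_k\psi\|\leq b\|Q_{k-1}\psi\|$, and by iteration $\|Q_k\psi\|\leq b^k/k!\leq\exp(be^\theta-\theta k)$ for every $\theta\geq0$. Taking $k=\lfloor|a(x)|\rfloor$, we get
$$
|\psi(x)|\leq\exp(\theta+be^\theta)\,e^{-\theta|S(x)+\lambda/(2h)|},
$$
with a constant independent of $\lambda$. This is \cite[Corollary 5.3]{DHLV}, with the factor $-2h$ that relates position to energy written out.
\end{remark}

\end{document}
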